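\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Superadditivity and the spectrum of the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Croydon and Hambly that the eigenvalue
counting function of the continuum random tree is asymptotic to a deterministic
multiple of $\lambda^{2/3}$, both in mean and almost surely. Writing the Green
kernel in the time parameter of the coding excursion turns the counting function
into a superadditive functional of Brownian increments, so that no recursive
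decomposition, renewal theorem or branching process is required. Separately, we
shorten the proof of their representation of the tree as a self-similar dendrite
with a random metric.
\end{abstract}

\section{Introduction}

Aldous' continuum random tree carries two kinds of independence. It can be split
at a branch-point into three independent, randomly rescaled copies of itself,
\cite{Ald94}; and it is coded by an excursion of Brownian motion, \cite{Ald93},
a process with independent increments. Croydon and Hambly, \cite{CH}, used the
first of these to find the growth rate of the eigenvalues of the Laplacian on the
tree. The purpose of this article is to show that the second leads to the same
conclusion by a much more elementary route.

Write $(\cT,d_\cT,\mu)$ for the continuum random tree with its metric and mass
measure, and $(\cE,\cF)$ for its natural Dirichlet form (definitions appear in
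Section \ref{crt}). We call $\lambda$ an eigenvalue if some non-zero $u\in\cF$
satisfies $\cE(u,v)=\lambda\int_\cT uv\,d\mu$ for all $v\in\cF$, and let
$N(\lambda)$ be the number of eigenvalues not exceeding $\lambda$, counted with
multiplicity. Our main concern is the following result, which is \cite{CH},
Theorem 2.

\begin{thm}\label{weyl}
For some deterministic $C_0\in(0,\infty)$, as $\lambda\to\infty$,\\
(a) $\lambda^{-2/3}\bE N(\lambda)\to C_0$;\\
(b) $\lambda^{-2/3}N(\lambda)\to C_0$, $\bP$-a.s.
\end{thm}

The idea is to attach to each time interval $I$ of a Brownian motion an explicit
integral operator, built from those excursions of the path, above all levels,
which are completed within $I$. When $I$ is itself an excursion interval, this is
the Green operator of the corresponding tree. Splitting $I$ can only destroy
excursions, and so the number of large eigenvalues is superadditive in $I$. Given
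a simple upper bound, Fekete's lemma then yields a limit in mean, and a telescoping
sum of variances yields an almost-sure limit. By monotonicity the latter holds for
all intervals at once, including excursion intervals.

For comparison, the proof in \cite{CH} begins by identifying $\cT$ with a random
self-similar fractal. Part (a) is then obtained from a two-sided renewal theorem,
and part (b) by adapting Nerman's strong law for general branching processes.
Renewal and branching methods were subsequently used to treat stable trees and
second order terms, \cite{CHstable}, and to prove a central limit theorem,
\cite{CCH}; we do not address those refinements. Our own ingredients also have
precedents. Superadditivity of eigenvalue counts is a classical route to the
density of states of a random Schr\"odinger operator, \cite{KM}. The formula for
the Green kernel of a tree is standard, and is familiar as the covariance of the
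head of the Brownian snake, \cite{LG}. The telescoping argument is a variant of a
lemma of Kesten, from the discussion of \cite{King}, as developed by Hammersley,
\cite{Ham}. What we add is the functional of Section \ref{decomp}, which allows
these ideas to be applied to $\cT$.

Although we do not need the fractal description of $\cT$, it is the other
principal result of \cite{CH} (Theorem 1 there), and so we prove it as well. The
objects in the statement are specified in Section \ref{dendrite}.

\begin{thm}\label{structure}
$\bP$-a.s., there is a measure-preserving isometry between $(\cT,d_\cT,\mu)$ and
$(T,R,\mu^T)$, where $T\subseteq\mathbb{R}^2$ is a deterministic post-critically
finite self-similar dendrite, and $R$ and $\mu^T$ are a random self-similar metric
and Borel probability measure on $T$.
\end{thm}

For this result we keep the decomposition and the second moment computation of
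\cite{CH}. The saving comes from finding a homeomorphism first, by a standard
coding argument (cf.\ \cite{Kig}, Chapter 1, and \cite{BT}, Proposition 2.1), and
transporting the metric along it. This removes both the separate construction of
$R$ and the approximation argument needed to compare $R$ with $d_\cT$. The
topological part of the statement also follows from the characterisation of Bonk
and Tran, \cite{BT}.

The article is arranged as follows. Section \ref{crt} recalls the definition of the
tree and identifies its Green kernel. Section \ref{decomp} introduces the
superadditive functional, and Section \ref{spec} applies it to prove Theorem
\ref{weyl}. Theorem \ref{structure} is proved, independently, in Section
\ref{dendrite}.

\section{Continuum random tree}\label{crt}

For a continuous real function $f$, let $m_f(s,t)$ be the minimum of $f$ between
times $s$ and $t$. Let $W=(W_t)_{t\in[0,1]}$ be a normalised Brownian excursion.
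The continuum random tree $(\cT,d_\cT)$ is the quotient of $[0,1]$ by the
pseudo-metric
\[W_s+W_t-2m_W(s,t).\]
It is a compact real tree, see \cite{LG}, Section 2. We write $[t]$ for the class
of $t$, $\rho:=[0]$ for the root, and $\mu$ for the image of Lebesgue measure
$\ell$ under $t\mapsto[t]$; this measure is non-atomic and has full support.

The Dirichlet form $(\cE,\cF)$ on $L^2(\cT,\mu)$ is the resistance form whose
resistance metric is $d_\cT$, as constructed in \cite{Kigd}, Theorem 5.4. We use
only the following defining properties. The space $\cF$ consists of continuous
functions and contains the constants, which have zero energy; $\cF$ modulo
constants is a Hilbert space under $\cE$; and
\begin{equation}\label{res}
d_\cT(x,y)=\sup\left\{(u(x)-u(y))^2:\:u\in\cF,\ \cE(u,u)\leq1\right\}.
\end{equation}

If $G$ is a compact non-negative operator on a Hilbert space and $\lambda>0$, let
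$n(G,\lambda)$ be the number of its eigenvalues in $[\lambda^{-1},\infty)$. By the
min-max principle,
\begin{equation}\label{minmax}
n(G,\lambda)=\max\left\{\dim L:\:\|\phi\|^2\leq\lambda\langle\phi,G\phi\rangle
\mbox{ for all }\phi\in L\right\},
\end{equation}
where $L$ ranges over linear subspaces. We use the same symbol for a kernel and
the integral operator that it defines.

\begin{lem}\label{green}
$\bP$-a.s., the operator $m_W$ on $L^2[0,1]$ is compact and non-negative, and
\[n(m_W,\lambda)\leq N(\lambda)\leq n(m_W,\lambda)+1,\qquad\forall\lambda>0.\]
\end{lem}
\begin{proof}
Consider the Hilbert space $H:=\{u\in\cF:u(\rho)=0\}$ with inner product $\cE$. By
(\ref{res}), for each $x\in\cT$ there is a $g_x\in H$ with $\cE(g_x,u)=u(x)$ for
all $u\in H$, and $\cE(g_x-g_y,g_x-g_y)=d_\cT(x,y)$. Since $g_\rho=0$, polarisation
gives
\[\cE(g_{[s]},g_{[t]})=\tfrac12\left(W_s+W_t-d_\cT([s],[t])\right)=m_W(s,t).\]
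Define a bounded operator $S:H\to L^2[0,1]$ by $Su(t):=u([t])$. Then
\[SS^*\phi(s)=\cE(g_{[s]},S^*\phi)=\langle Sg_{[s]},\phi\rangle
=\int_0^1m_W(s,t)\phi(t)\,dt.\]
The kernel is continuous, so $SS^*$, and hence $S$, is compact. The operators
$SS^*$ and $S^*S$ have the same non-zero eigenvalues, with multiplicity, and
$\cE(u,S^*Su)=\int u^2d\mu$. Thus, by (\ref{minmax}), $n(m_W,\lambda)$ is the
largest dimension of a subspace of $H$ on which $\cE(u,u)\leq\lambda\int u^2d\mu$.
Now $H$ has codimension one in $\cF$. Consequently $\cF$ also embeds compactly in
$L^2(\cT,\mu)$, the largest dimension of such a subspace of $\cF$ is $N(\lambda)$,
and the inequalities follow.
\end{proof}

\section{Decomposition of the Green kernel}\label{decomp}

In this section, which is deterministic, we extend the kernel $m_W$ to paths that
need not be excursions. Let $f$ be a continuous real function on $I=[a,b]$. For
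$y\in\mathbb{R}$, let $\cJ_I(y)$ be the collection of intervals $(\alpha,\beta)$,
$a\leq\alpha<\beta\leq b$, such that $f(\alpha)=f(\beta)=y$ and $f>y$ on
$(\alpha,\beta)$. These intervals are disjoint, and two times $s\leq t$ lie in a
common one precisely when $m_f(a,s)\vee m_f(t,b)\leq y<m_f(s,t)$. We can therefore
define a continuous symmetric kernel on $I^2$ by setting, for $s\leq t$,
\begin{equation}\label{kernel}
G_I^f(s,t):=\int_\mathbb{R}\sum_{J\in\cJ_I(y)}\mathbf{1}_J(s)\mathbf{1}_J(t)\,dy
=\bigl(m_f(s,t)-\max\{m_f(a,s),m_f(t,b)\}\bigr)_+.
\end{equation}
Observe that $G^W_{[0,1]}=m_W$. By Fubini's theorem,
\begin{equation}\label{form}
\langle\phi,G_I^f\phi\rangle=\int_\mathbb{R}\sum_{J\in\cJ_I(y)}
\langle\phi,\mathbf{1}_J\rangle^2\,dy,\qquad\forall\phi\in L^2(I),
\end{equation}
so that $G^f_I$ is a compact non-negative operator. The functional we will study
is
\[D_I^f(\lambda):=n(G_I^f,\lambda).\]
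It is non-decreasing in $\lambda$ and depends only on the increments of $f$ in $I$.
It is also a Borel function of $f$, because the kernel, and hence each eigenvalue,
is continuous in $f$ for the uniform norm.

\begin{lem}\label{props}
(a) If $a<b<c$, then
$D^f_{[a,c]}(\lambda)\geq D^f_{[a,b]}(\lambda)+D^f_{[b,c]}(\lambda)$. In
particular, $D_I^f(\lambda)$ is non-decreasing in $I$.\\
(b) If $h>0$ and $\tilde f(t):=h^{-1/2}(f(a+ht)-f(a))$, then
$D^f_{[a,a+h]}(\lambda)=D^{\tilde f}_{[0,1]}(h^{3/2}\lambda)$.\\
(c) For each integer $n\geq1$,
\[D^f_{[0,n]}(1)\leq\sum_{k=1}^n\Bigl(1+\max_{[k-1,k]}f-\min_{[k-1,k]}f\Bigr).\]
\end{lem}
\begin{proof}
The collections $\cJ_{[a,b]}(y)$ and $\cJ_{[b,c]}(y)$ are disjoint subsets of
$\cJ_{[a,c]}(y)$. Hence (\ref{form}) shows that
$G^f_{[a,c]}\geq G^f_{[a,b]}\oplus G^f_{[b,c]}$ as quadratic forms, and (a) follows
from (\ref{minmax}). For (b), note that
$G^f_{[a,a+h]}(a+hs,a+ht)=h^{1/2}G^{\tilde f}_{[0,1]}(s,t)$, so the operator
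$G^f_{[a,a+h]}$ is unitarily equivalent to $h^{3/2}G^{\tilde f}_{[0,1]}$.

To prove (c), let $\Pi$ be the orthogonal projection of $L^2[0,n]$ which subtracts
from a function its mean on each of the intervals $[k-1,k]$. Its range has
codimension $n$, and so by (\ref{minmax}) contains orthonormal functions
$\phi_1,\dots,\phi_p$, where $p\geq D^f_{[0,n]}(1)-n$, that satisfy
$\langle\phi_j,G^f_{[0,n]}\phi_j\rangle\geq1$. For every $y$,
\[\sum_{j=1}^p\sum_{J\in\cJ_{[0,n]}(y)}\langle\phi_j,\mathbf{1}_J\rangle^2
\leq\sum_{J\in\cJ_{[0,n]}(y)}\|\Pi\mathbf{1}_J\|^2
\leq\#\{k:\:y\in f([k-1,k])\}.\]
The first inequality is Bessel's. For the second, if $f$ omits the value $y$ on
$[k-1,k]$, then each $\mathbf{1}_J$ is constant there and $\Pi\mathbf{1}_J$
vanishes there; any other interval $[k-1,k]$ contributes at most
$\sum_J\ell(J\cap[k-1,k])\leq1$. Integrating over $y$ and applying (\ref{form})
gives $p\leq\sum_k\ell(f([k-1,k]))$, as required.
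\end{proof}

\section{Spectral asymptotics}\label{spec}

We now take $f$ to be a standard Brownian motion $B$, and abbreviate $D_I^B$ to
$D_I$. Lemma \ref{props}(b) and Brownian scaling show that
\begin{equation}\label{scale}
D_I(\lambda)\buildrel{d}\over{=}D_{[0,r]}(1),\qquad\mbox{where }r=\ell(I)\lambda^{2/3}.
\end{equation}
The range of $B$ over a unit interval is square integrable, so parts (a) and (c) of
the same lemma give a finite constant $C_1$ such that
\begin{equation}\label{moment}
\left(\bE D_I(\lambda)^2\right)^{1/2}\leq C_1\lceil\ell(I)\lambda^{2/3}\rceil.
\end{equation}
For $r>0$, set
\[X(r):=r^{-1}D_{[0,1]}(r^{3/2}).\]
We deal with the mean of this process first.

\begin{propn}\label{mean}
As $r\to\infty$, $\bE X(r)$ converges to $C_0:=\sup_{h>0}\bE X(h)$, and
$C_0\in(0,\infty)$.
\end{propn}
\begin{proof}
By (\ref{scale}), $r\bE X(r)=\bE D_{[0,r]}(1)$. Lemma \ref{props}(a) therefore gives
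$r\bE X(r)\geq\lfloor r/h\rfloor h\bE X(h)$ for all $r,h>0$, which implies
convergence to the supremum. The limit is at most $C_1$, by (\ref{moment}). Finally,
with positive probability $B_{1/2}>B_0\vee B_1$. In this case
$G^B_{[0,1]}(\frac12,\frac12)>0$, so the operator $G^B_{[0,1]}$ is non-zero and has
a positive eigenvalue. Hence $\bE X(h)>0$ for large $h$.
\end{proof}

\begin{propn}\label{as}
$\bP$-a.s., for every interval $I=[a,b]$ with $0\leq a<b<\infty$,
\[\lambda^{-2/3}D_I(\lambda)\to C_0\ell(I),\qquad\mbox{as }\lambda\to\infty.\]
\end{propn}
\begin{proof}
Splitting $[0,1]$ at its midpoint, we see from Lemma \ref{props}(a), (b) that
$2X(2r)$ is bounded below by the sum of two independent copies of $X(r)$. Fix $r>0$
and let $Y_n:=\exp(-X(2^nr))$. Then
\[\bE(Y_{n+1}^2)\leq(\bE Y_n)^2.\]
It follows that $\bE Y_n$ is non-increasing, and also that
\[\bE\sum_{n\geq0}(Y_n-\bE Y_n)^2
\leq\sum_{n\geq0}\left(\bE(Y_n^2)-\bE(Y_{n+1}^2)\right)\leq1.\]
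Thus $Y_n$ converges $\bP$-a.s.\ to a constant, and so $X(2^nr)$ converges
$\bP$-a.s.\ to a constant in $[0,\infty]$. The latter sequence is bounded in $L^2$
by (\ref{moment}), so Proposition \ref{mean} identifies its limit as $C_0$.

Next, let $q:=2^{1/k}$ for an integer $k\geq1$. Taking $r=1,q,\dots,q^{k-1}$ above,
we find that $X(q^n)\to C_0$, $\bP$-a.s. Since $rX(r)$ is non-decreasing,
\[q^{-1}X(q^n)\leq X(r)\leq qX(q^{n+1}),\qquad q^n\leq r\leq q^{n+1}.\]
As $k$ is arbitrary, $X(r)\to C_0$, $\bP$-a.s., which is the claim for $I=[0,1]$. By
Lemma \ref{props}(b), it then holds $\bP$-a.s.\ for all intervals with rational
endpoints. Any other interval can be approximated by these from inside and outside,
and the monotonicity of $D_I$ in $I$ completes the proof.
\end{proof}

To return to the tree we use a classical construction of the normalised excursion
(see \cite{RY}, Chapter XII, Sections 3 and 4). If $\sigma$ is the last zero of $B$
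before time $1$, $\tau$ is the first zero after time $1$, and $\zeta:=\tau-\sigma$,
then $(\zeta^{-1/2}|B_{\sigma+t\zeta}|)_{t\in[0,1]}$ is a normalised Brownian
excursion, independent of $(\sigma,\tau,\mathrm{sgn}\,B_1)$.

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $W$ be the excursion just described, and consider the event
$A:=\{B_1>0,\ 1\leq\zeta\leq2\}$. This has positive probability and is independent of
$W$, so it is enough to prove the theorem under $\bP(\,\cdot\,|A)$. On $A$, Lemma
\ref{props}(b) gives
\[n(m_W,\lambda)=D^W_{[0,1]}(\lambda)=D_{[\sigma,\tau]}(\zeta^{-3/2}\lambda).\]
By Proposition \ref{as}, this is almost surely asymptotic to
$C_0\zeta(\zeta^{-3/2}\lambda)^{2/3}=C_0\lambda^{2/3}$, and Lemma \ref{green} yields
(b). Moreover, on $A$ we have $[\sigma,\tau]\subseteq[0,3]$ and $\zeta\geq1$, whence
$N(\lambda)\leq1+D_{[0,3]}(\lambda)$. By (\ref{moment}), the family
$(\lambda^{-2/3}N(\lambda))_{\lambda\geq1}$ is thus bounded in $L^2$, and (a) follows
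from (b).
\end{proof}

The heat kernel corollaries of \cite{CH} are obtained as they are there. If $p_t$ is
the heat kernel of $(\cE,\cF,\mu)$, then
$\int_\cT p_t(x,x)\mu(dx)=\int_0^\infty e^{-s}N(s/t)\,ds$, so by dominated convergence
\[t^{2/3}\int_\cT p_t(x,x)\mu(dx)\to C_0\Gamma(5/3),\qquad\mbox{as }t\to0,\]
both $\bP$-a.s.\ and in mean. Since the law of $\cT$ is unchanged by re-rooting at a
$\mu$-random point, \cite{Ald91}, $t^{2/3}\bE p_t(\rho,\rho)$ has the same limit.

\section{Equivalence with a self-similar dendrite}\label{dendrite}

We begin by describing the space $(T,R,\mu^T)$ of \cite{CH}. Let
$\Sigma_n:=\{1,2,3\}^n$, $\Sigma_*:=\bigcup_{n\geq0}\Sigma_n$ and
$\Sigma:=\{1,2,3\}^\mathbb{N}$. We write $ij$ for concatenation, $i|n$ for the first
$n$ letters of $i$, and $\dot2$ for $222\dots$. Fix $c\in(0,1/2)$, and let $T$ be the
attractor of the similitudes
\[F_1(x,y):=\tfrac12(1-x,y),\quad F_2(x,y):=\tfrac12(1+x,-y),\quad
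F_3(x,y):=(\tfrac12+cy,cx).\]
For $i\in\Sigma_n$, put $F_i:=F_{i_1}\circ\dots\circ F_{i_n}$, $T_i:=F_i(T)$,
$a_i:=F_i(0,0)$ and $b_i:=F_i(1,0)$. Let $\Lambda_n$ be the graph with one edge
$\{a_i,b_i\}$ for each $i\in\Sigma_n$, and $V^n$ be its vertex set. Given independent
Dirichlet $(\frac12,\frac12,\frac12)$ triples $(\Delta_{i1},\Delta_{i2},\Delta_{i3})$,
$i\in\Sigma_*$, define
\begin{equation}\label{edges}
l(i):=\prod_{k=1}^{|i|}\Delta_{i|k}^{1/2},\qquad
r_i:=\sqrt{\pi/8}\lim_{n\to\infty}\sum_{j\in\{1,2\}^n}l(ij).
\end{equation}
Then $R$ is the metric on $T$ that induces the Euclidean topology and agrees on each
$V^n$ with the effective resistance of $\Lambda_n$, when edge $i$ has resistance
$r_i$; and $\mu^T$ is the Borel probability measure with $\mu^T(T_i)=l(i)^2$ for all
$i$. There is at most one such metric, as $\bigcup_nV^n$ is dense. There is at most
one such measure, as the cells $T_i$ shrink uniformly and
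$\sum_{i\in\Sigma_n}l(i)^2=1$ forces their overlaps to be null. By (\ref{edges}), the
metrics $\Delta_j^{-1/2}R(F_j\,\cdot,F_j\,\cdot)$, $j=1,2,3$, are independent copies of
$R$, which is the sense in which it is self-similar, and likewise for $\mu^T$. The
existence of $r_i$, $R$ and $\mu^T$ will come out of the proof.

The topology is dealt with by the next lemma. Consider a family
$(K_i,x_i,y_i)_{i\in\Sigma_*}$ of compact subsets of a metric space, each with two
distinct marked points. We call it a \emph{tripod system} if
$\max_{i\in\Sigma_n}\mathrm{diam}\,K_i\to0$ and, for every $i\in\Sigma_*$,
\begin{itemize}
\item $K_i=K_{i1}\cup K_{i2}\cup K_{i3}$, and any two of these three sets meet exactly
in the point $x_{i1}=x_{i2}=x_{i3}$;
\item $y_{i1}=x_i$ and $y_{i2}=y_i$.
\end{itemize}

\begin{lem}\label{tripod}
(a) Given two tripod systems, there is a homeomorphism between their sets
$K_\emptyset$ that matches $(K_i,x_i,y_i)$ with its counterpart for every $i$.\\
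(b) $(T_i,a_i,b_i)_{i\in\Sigma_*}$ is a tripod system, and $T$ is post-critically
finite.
\end{lem}
\begin{proof}
For $\omega\in\Sigma$, let $\theta(\omega)$ be the single point of
$\bigcap_nK_{\omega|n}$. The map $\theta$ is continuous, and $\theta(i\Sigma)=K_i$.
Since $y_i=y_{i2}\neq x_{i2}$, the point $y_i$ lies in neither $K_{i1}$ nor $K_{i3}$.
By induction, its only preimage in $i\Sigma$ is $i\dot2$. Similarly $x_i=y_{i1}$ lies
in neither $K_{i2}$ nor $K_{i3}$, and its only preimage in $i\Sigma$ is $i1\dot2$.
Hence two distinct sequences with longest common prefix $i$ have the same image if and
only if both belong to $\{i11\dot2,i21\dot2,i31\dot2\}$. By compactness, $\theta$
identifies $K_\emptyset$ with the quotient of $\Sigma$ by this relation, which does
not depend on the system. This proves (a).

For (b), note that $F_2$ fixes $(1,0)$, that $F_1(1,0)=(0,0)$, and that each $F_j$ sends
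$(0,0)$ to $(\frac12,0)$. The rhombus with vertices $(0,0)$, $(1,0)$,
$(\frac12,\pm c)$ is mapped into itself by each $F_j$, and so contains $T$. Its images
under $F_1$ and $F_2$ lie in the left and right halves of
$\{|y|\leq2c|x-\frac12|\}$, and its image under $F_3$ lies in
$\{|x-\frac12|\leq2cy\}$. As $2c<1$, any two of these meet only at $(\frac12,0)$. This
verifies the two conditions for $i=\emptyset$, and applying $F_i$ gives them in
general. The diameters shrink geometrically. Finally, by the first paragraph the
critical set is $\{11\dot2,21\dot2,31\dot2\}$, so the post-critical set is
$\{1\dot2,\dot2\}$.
\end{proof}

By a \emph{marked tree} we mean a copy of $(\cT,d_\cT,\mu,x,y)$, where $x$ and $y$ are
independent $\mu$-random points. We need two facts due to Aldous. First,
$\mathrm{diam}\,\cT$ has finite moments of all orders, and
$\bE d_\cT(x,y)=\sqrt{\pi/8}$ (\cite{Ald91}, Section 3). The second is \cite{Ald94},
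Theorem 2, combined with invariance under re-rooting (\cite{Ald91}, Section 2.7). Let
$z$ be a third independent $\mu$-random point, and $v$ be the branch-point of $x,y,z$.
Then $\cT$ is $\bP$-a.s.\ the union of three compact subtrees $\cT_1\ni x$,
$\cT_2\ni y$, $\cT_3\ni z$, any two of which meet exactly at $v$. The masses
$\Delta_j:=\mu(\cT_j)$ form a Dirichlet $(\frac12,\frac12,\frac12)$ triple, and the
spaces $(\cT_j,\Delta_j^{-1/2}d_\cT,\Delta_j^{-1}\mu)$, with marks $(v,x)$, $(v,y)$,
$(v,z)$ respectively, are independent marked trees, independent of the masses.

\begin{proof}[Proof of Theorem \ref{structure}]
Iterate this splitting, choosing a new third point in every piece. We obtain
$(\cT_i,x_i,y_i)_{i\in\Sigma_*}$ and independent Dirichlet triples such that, for each
$n$, the spaces $(\cT_i,l(i)^{-1}d_\cT,l(i)^{-2}\mu,x_i,y_i)$, $i\in\Sigma_n$, are
independent marked trees, independent of $(\Delta_i)_{1\leq|i|\leq n}$. Since
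$\bE\Delta_1^2=1/5$,
\[\bE\sum_{i\in\Sigma_n}(\mathrm{diam}\,\cT_i)^4=(3/5)^n\,\bE(\mathrm{diam}\,\cT)^4.\]
This is summable in $n$, so the diameters shrink uniformly and $(\cT_i,x_i,y_i)$ is a
tripod system, $\bP$-a.s. Let $\varphi:T\to\cT$ be the homeomorphism given by Lemma
\ref{tripod}; in particular, $T$ is a dendrite. Define
\[R(\cdot,\cdot):=d_\cT(\varphi(\cdot),\varphi(\cdot)),\qquad\mu^T:=\mu\circ\varphi.\]
Then $\varphi$ is a measure-preserving isometry, $R$ induces the Euclidean topology, and
$\mu^T(T_i)=\mu(\cT_i)=l(i)^2$. It remains to identify $R$ on $V^n$.

The arc from $x_i$ to $y_i$ passes through $x_{i1}=x_{i2}$. Iterating this observation
gives $d_\cT(x_i,y_i)=\sum_{j\in\{1,2\}^n}d_\cT(x_{ij},y_{ij})$. By the independence
above, and because $\bE\Delta_1=1/3$,
\begin{align*}
\bE\Bigl(d_\cT(x_i,y_i)-\sqrt{\pi/8}\sum_{j\in\{1,2\}^n}l(ij)\Bigr)^2
&=\mathrm{Var}(d_\cT(x,y))\sum_{j\in\{1,2\}^n}\bE\,l(ij)^2\\
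&\leq(2/3)^n\,\mathrm{Var}(d_\cT(x,y)).
\end{align*}
This too is summable, so $\bP$-a.s.\ the limit in (\ref{edges}) exists and
$r_i=d_\cT(x_i,y_i)=R(a_i,b_i)$.

Finally, $\Lambda_n$ is connected, since in passing from one level to the next each edge
is replaced by a tripod joining its ends. Associate with edge $i$ the arc of $\cT_i$
from $x_i$ to $y_i$. Distinct cells of the same level share at most one point. Hence,
along a path in $\Lambda_n$ with no repeated edge, consecutive arcs meet only at their
common endpoint, and in a real tree such a concatenation of arcs is a geodesic. It
follows that $\Lambda_n$ has no cycle, and that $R$ agrees on $V^n$ with the path metric
for the edge lengths $r_i$. On a tree, this is the effective resistance.
\end{proof}

\end{document}
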